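\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\K{\mathcal K}\def\F{\mathcal F}
\def\W{\mathcal W}\def\D{\mathcal D}\def\q{\mathfrak q}
\def\om{\omega}\def\ga{\gamma}\def\la{\lambda}\def\ve{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Sharp heat kernel estimates for Grushin operators\\ with an arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give sharp two-sided bounds, with the exact Gaussian factor, for the heat kernel of
$\Delta_x+|x|^{2\ga}\Delta_u$ on $\R^n_x\times\R^{n'}_u$, for every real $\ga>0$ and all
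$n,n'\ge1$. The bounds are uniform in time and in both points. They extend the theorem of
Chen, Li, Tang and Yang, which is the case $\ga=1$. For $n=1$ one formula covers all
exponents. For $n\ge2$ the answer has a different form on each side of $\ga=1$.
\end{abstract}

\section{Introduction}

For $\ga>0$, consider the Baouendi--Grushin operator
\[
\Delta_\ga=\Delta_x+|x|^{2\ga}\Delta_u\qquad\text{on }\R^n_x\times\R^{n'}_u .
\]
For integer $\ga$ it is a H\"ormander operator of step $\ga+1$. Otherwise its coefficients
are not smooth along $\{x=0\}$. Let $p_h(g,g')$ be its heat kernel with respect to Lebesgue
measure, and $d=d(g,g')$ its control distance. Our aim is to determine $p_h\,e^{d^2/4h}$ up to
a bounded factor, for all $h$, $g$ and $g'$.

General theory gives partial answers. Robinson and Sikora \cite{RS} prove upper bounds with
the factor $e^{-d^2/(4+\epsilon)h}$. For Grushin operators with integer exponent, the Li--Yau
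inequality of Baudoin and Yang \cite{BY} gives two-sided Gaussian bounds with different
constants in the two exponentials. For smooth structures, small-time asymptotics off the
diagonal are studied in \cite{BA} outside the cut locus and in \cite{BBN,NS} on it.
Garofalo \cite{Ga} relates the kernel with pole at the origin to the fundamental solution.

Sharp uniform bounds seem to be known only for $\ga=1$. They were obtained in \cite{Li,LZ}
for $n'=1$, and by Chen, Li, Tang and Yang \cite[Theorem 2.2]{CLTY} for all $n,n'$. These
proofs start from the explicit oscillatory integral given by Mehler's formula, which has no
counterpart for $\ga\ne1$.

We remove the restriction on $\ga$ by working with a positive integral over Brownian bridges.
For $\ga>1$ we use Laplace's method on path space (cf.\ \cite{ER}) and find a normal form at
every degenerate geodesic. The cut time, which we need, is known: it was found by Borza
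\cite{Bo} for the plane and by Albert \cite{Al} for $n=2$, $n'=1$. The monotonicity of the
apsidal angle for power laws is studied in \cite{Ca,Ro}. We include short proofs of both
facts, because we also need nondegeneracy at the limiting orbits. For $\ga<1$ the action is
too rough for Laplace's method, and we replace its Taylor expansion by an exact sum of three
nonnegative terms. All our results are two-sided bounds. We do not extend the asymptotic
formulas with remainder of \cite{CLTY}.

Section 2 states the result, and Section 3 treats the simple regime. Sections 4 and 5 deal
with $\ga>1$ and $\ga<1$. Section 6 completes the case $n=1$, and Section 7 records the
small-time behaviour.

\medskip\noindent\textbf{Notation.}
Constants depend only on $\ga,n,n'$. We write $f\lesssim g$ for $f\le Cg$. We write $f\sim g$
if $f$ and $g$ have the same sign and comparable absolute values. Paths are defined on $[0,1]$
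unless stated otherwise, $H=H^1_0([0,1];\R^n)$, and $\hat x=x/|x|$.

\section{Main results}

For $g=(x,u)$ and $g'=(x',u')$, let $\phi\in[0,\pi]$ be the angle between $x$ and $x'$, and put
\[
\rho=|x|,\qquad\rho'=|x'|,\qquad r=|u-u'|,\qquad M=\rho+\rho'+r^{1/(\ga+1)} .
\]
By the Cauchy--Schwarz inequality in the variable $u$,
\begin{equation}\label{J}
d^2=\min_{\om(0)=x,\ \om(1)=x'}J(\om),\qquad
J(\om)=\int|\dot\om|^2+\frac{r^2}{A(\om)},\qquad A(\om)=\int|\om|^{2\ga}.
\end{equation}
Define $\K=\K_h(g,g')$ by
\begin{equation}\label{K}
p_h(g,g')=h^{-\frac{n+n'}2}\,(M+\sqrt h)^{-\ga n'}\,e^{-\frac{d^2}{4h}}\;\K .
\end{equation}
Then $\K$ is invariant under the dilations $(x,u,h)\mapsto(cx,c^{\ga+1}u,c^2h)$, and
$\K\sim1$ if $M^2\le h$ (Lemma \ref{simple}). So it remains to estimate $\K$ when
\begin{equation}
M=1,\qquad 0<h\le1.\tag{N}
\end{equation}

For $\ga>1$ we need one plane curve. Let $F(t)=t^2-t^{2\ga+2}$ and $\ell_c^2=\max F$. For
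$0<\ell<\ell_c$ set
\[
\Theta(\ell)=2\int\frac{\ell\,dt}{t\sqrt{F(t)-\ell^2}},\qquad
U(\ell)=2\int\frac{t^{2\ga+1}\,dt}{\sqrt{F(t)-\ell^2}},
\]
where we integrate over $\{t>0:F(t)>\ell^2\}$. Extend both functions by continuity, and put
\[
\mathcal C=\Big\{t\,U(\ell)^{-\frac1{\ga+1}}e^{i\Theta(\ell)/2}:\ 0\le t\le1,\
\ell=\sqrt{F(t)}\Big\}\subset\mathbb C .
\]
For every $\ga>0$, let $c_\ga=U(0)=2\int_0^1t^{2\ga}(1-t^{2\ga})^{-1/2}dt$.

\begin{theorem}\label{main}
Assume (N).

(i) If $n=1$, then for every $\ga>0$
\[
\K\sim\Big(\big|r-c_\ga|x|^{\ga+1}\big|+|x+x'|^{2/3}+h^{1/2}\Big)^{-1/2}.
\]
If $n\ge2$, then $\K\sim S^{-1/2}\,T^{1-n/2}$, with $S$ and $T$ as follows.

(ii) If $\ga>1$, let $\zeta=\frac12(|x+x'|+i|x-x'|)$ and
$D=\dist(\zeta,r^{1/(\ga+1)}\mathcal C)$. Then
\[
T=h+|x+x'|+|x|^2,\qquad S=D+T^{1/3}|\rho-\rho'|^{2/3}+(hT)^{1/2}.
\]

(iii) If $0<\ga<1$, suppose that $0<\rho\le\rho'$, $\phi<\pi$ and $r>0$. Let
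$\delta=\min|\om|$ for a minimizer $\om$ of \eqref{J}, and $\ve=\rho\rho'(\pi-\phi)/\delta$.
Define $w>0$ by $w^2\W(\delta+w)=h$, where
\[
\W(t)=r^2\int_0^1(\delta+s)^{2\ga-2}\Big(\frac t{t+\min(s,\rho')}\Big)^2ds .
\]
Then
\[
T=h+\ve+\frac{h\rho\rho'}{(\delta+w)^2},\qquad S=h+\ve+\frac{h\rho\rho'}{w^2}.
\]
\end{theorem}

\begin{remark}
(1) The one remaining case, $\ga=1$ and $n\ge2$, is \cite[Theorem 2.2]{CLTY}. With $\ve$ and
$\beta$ as defined there, it takes the same form, with $T=\ve+h/(\beta^2+\sqrt h)$ and
$S=h+\beta^2\ve+\ve^2$. We do not use it.

(2) In (iii) we shall see that $|\om|$ is unique and $\delta>0$. Up to exchanging $g$ and
$g'$, the pairs considered there are dense. As $\K$ is continuous and the constants are
uniform, all other pairs are covered by passing to the limit.
\end{remark}

\section{Sharp estimates in the simple regime}

Let $\om_0$ be the affine path from $x$ to $x'$, and $B$ a standard Brownian bridge in
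$\R^n$. Given the $x$-component of the diffusion, its $u$-component is Gaussian. Hence
\begin{equation}\label{FK}
p_h(g,g')=(4\pi h)^{-\frac{n+n'}2}e^{-\frac{|x-x'|^2}{4h}}\,
\E\Big[A(\eta)^{-\frac{n'}2}e^{-\frac{r^2}{4hA(\eta)}}\Big],\qquad\eta=\om_0+\sqrt{2h}\,B .
\end{equation}

\begin{lemma}\label{simple}
$\K$ is continuous. We have $\K\sim1$ if $M^2\lesssim h$, and also if (N) holds and
$r^2\lesssim h$.
\end{lemma}

\begin{proof}
After a dilation, $M\lesssim1$, $r^2\lesssim h\le1$, and either $h\sim1$ or
$\rho+\rho'\sim1$. Then $0\le d^2-|x-x'|^2\lesssim h$. Let $[\eta]$ be the
$\frac13$-H\"older seminorm. We have
$A(\eta)\gtrsim\|\eta\|_\infty^{2\ga}\min(1,\|\eta\|_\infty/[\eta])^3$. Each moment of
$[\eta]$ is bounded. So is each moment of $\|\eta\|_\infty^{-1}$; for $h\sim1$ this is the
small ball estimate. Thus each positive or negative moment of $A(\eta)$ is bounded, and the
lemma follows from \eqref{FK}.
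\end{proof}

In Sections 4 and 6 we argue by compactness. It suffices to prove the estimate along a
subsequence of any given sequence of data. So we may assume that $h\to0$ and
$(x,x',r)\to(x_*,x'_*,r_*)$.

\begin{lemma}\label{loc}
The paths at a fixed positive uniform distance from the minimizers for $(x_*,x'_*,r_*)$
contribute $O(e^{-c/h})$ to $\K$, for some $c>0$.
\end{lemma}

\begin{proof}
This is the Schilder--Varadhan upper bound, since $r^2/A$ is lower semicontinuous. If
$r_*=0$, the factor $A^{-n'/2}$ is removed by the Cauchy--Schwarz inequality. If $r_*>0$, use
$A^{-n'/2}e^{-\kappa r^2/hA}\le C_\kappa$ with $\kappa$ small.
\end{proof}

Away from the origin, and everywhere if $\ga\ge1$, a minimizer satisfies
\begin{equation}\label{EL}
\ddot\om+q\om=0,\qquad q=\ga\la^2|\om|^{2\ga-2},\qquad\la=r/A(\om),\qquad
|\dot\om|^2+\la^2|\om|^{2\ga}=d^2 .
\end{equation}
Solutions are planar, and for $\la>0$ their modulus is periodic. The word \emph{period}
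always refers to $|\om|$. For a circular orbit it means the time needed to turn through
$\Theta_c=2\pi/\sqrt{2\ga+2}$, which is the limit of the nearby periods.

\begin{lemma}\label{one}
A minimizing solution covers at most one period.
\end{lemma}

\begin{proof}
Suppose it covers more and is not circular. Choose an interior arc of one period, starting at
a point where $|\om|$ and its derivative are nonzero. Reverse time on this arc, and apply a
reflection exchanging its endpoints. We obtain a minimizer with a corner away from the origin,
which is impossible.

For an arc of angle $\theta$ of the unit circle, $\theta^2=\ga r^2$. Take the radius
$\varrho=1+\tau\sin2\pi s$ and an angular velocity proportional to $\varrho^{-2}$. Then
$J=\int\dot\varrho^2+\theta^2/\!\int\varrho^{-2}+r^2/\!\int\varrho^{2\ga}$ changes by
$\frac{\tau^2}2(4\pi^2-(2\ga+2)\theta^2)+o(\tau^2)$. So $\theta\le\Theta_c$.
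\end{proof}

\section{Sharp estimates in the case $\ga>1$}

We prove (ii), and also (i) for $\ga\ge1$. When $n=1$, the angular variables $\ell$ and $\phi$
are omitted, and Lemma \ref{aps} is not needed.

\subsection{Preliminaries}

Consider a solution of unit speed, $|\dot\om|^2+\la^2|\om|^{2\ga}=1$, with angular momentum
$\ell$. In one period, the angle and $\la\int|\om|^{2\ga}$ increase by the two components of
$-\nabla G(\ell,\la)$, where
\[
G(\ell,\la)=\la^{-1/\ga}f(\ell\la^{1/\ga}),\qquad
f(\ell)=2\int\sqrt{F(t)-\ell^2}\,\frac{dt}t .
\]
In particular $f'=-\Theta$ and $f+\ell\Theta=\ga U$. The period is
$G-(\ell,\la)\cdot\nabla G$.

The function $\Theta$ is $C^1$ on $[0,\ell_c]$, with $\Theta(0)=\pi$ and
$\Theta(\ell_c)=\Theta_c$. Near $\ell_c$ this follows from the substitution
$F=\ell_c^2-y^2$. Near $0$, $\Theta$ is the angle between consecutive apocentres of a $C^1$
flow. This also extends $\Theta$ and $G$ to small $\ell<0$.

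\begin{lemma}\label{aps}
For $\ga>1$ we have $\Theta'<0$ on the closed interval $[0,\ell_c]$, and
$\mathsf H=\mathrm{Hess}\,G$ is positive definite.
\end{lemma}

\begin{proof}
Let $a=1/\ga$. By Fubini's theorem and two beta integrals,
\begin{equation}\label{mel}
m(s):=\Theta_c\ell_c^{2s}-\int_0^{\ell_c}\Theta'\ell^{2s}d\ell
=2s\int_0^{\ell_c}\Theta\,\ell^{2s-1}d\ell
=\sqrt\pi\,\frac{\Gamma(s+\frac12)\Gamma(1+as)}{\Gamma(1+s+as)}\qquad(s>0).
\end{equation}
We use the standard test for complete monotonicity of gamma ratios (cf.\ \cite{KP}). The
integral formula for $(\log\Gamma)''$ gives $(\log m)''=\int_0^\infty y^2\nu(y)e^{-sy}dy$, where
\[
y\nu(y)=P(2)-P(1)-P(1+a)+P(a),\qquad P(t)=(e^{y/t}-1)^{-1}.
\]
The derivative $P'(t)=y^{-1}\big(\frac{y/2t}{\sinh(y/2t)}\big)^2$ increases in $t$, and $a<1$.
So $\nu>0$. Moreover $\nu$ is integrable, and
$\nu(0+)=\frac1{12}\big(\frac1{a(1+a)}-\frac12\big)>0$. Since
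$m(s)\ell_c^{-2s}\to\Theta_c$ as $s\to\infty$, we get
$m(s)\ell_c^{-2s}=\Theta_c\exp\int\nu e^{-sy}dy$. Inverting the Laplace transform, with
$\ell=\ell_ce^{-y/2}$,
\[
-\frac{\ell\,\Theta'(\ell)}{2\Theta_c}=\sum_{j\ge1}\frac{\nu^{*j}(y)}{j!}\ge\nu(y).
\]
Thus $\Theta'<0$ on $(0,\ell_c]$. The outer terms of \eqref{mel} agree for $s>-\frac12$.
Letting $s\downarrow-\frac12$ gives
\[
\kappa:=-\Theta'(0)=2\sqrt\pi\,\Gamma(1-\tfrac a2)/\Gamma(\tfrac{1-a}2)>0 .
\]
Finally, with $\mu(\la)=\la^{-a}$, we have
$d^2G=\mu f''\,(d(\ell/\mu))^2+\ga U\mu''\,d\la^2>0$.
\end{proof}

With $V=|\cdot|^{2\ga}$, half the second variation of $J$ is
\[
I(v)=\int\Big(|\dot v|^2-\frac{\la^2}2\nabla^2V(\om)[v,v]\Big)
+\frac{\la^2}{A(\om)}\Big(\int\nabla V(\om)\cdot v\Big)^2,\qquad v\in H .
\]
Its kernel consists of the infinitesimal variations through solutions that fix $(x,x',r)$.

\begin{proposition}[cf.\ \cite{Al,Bo}]\label{cut}
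A solution covering at most one period is a minimizer. If it covers less than one period, or
if $r=0$, then $I$ is positive definite.
\end{proposition}

\begin{proof}
Fix $\phi\in(\Theta_c,\pi]$ and $r>0$, and minimize $J$ over complex paths with
$\om(1)=e^{i\phi}\om(0)$. (For $n=1$, take $\phi=\pi$ and real paths. A related problem is
studied in \cite{DELL}.) A minimizer exists and satisfies
$\dot\om(1)=e^{i\phi}\dot\om(0)$. By Lemma \ref{one} it is not circular, and it covers exactly
one period. By Lemma \ref{aps} and scaling, $(\phi,r)$ determines such an arc up to isometries
and shifts along the orbit, and these preserve $J$. So all noncircular arcs of one period are
minimizers. So are their limits and their subarcs.

A shorter arc extends to a longer minimizer, with second variation $I^+\ge0$ and a larger
value of $A$. Suppose $I(v)=0$, and extend $v$ by zero. Then $0\le I^+(v)\le I(v)$. Hence
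$\int\nabla V\cdot v=0$ and $v\in\ker I^+$. So $v$ solves a linear differential equation and
vanishes on an interval, which gives $v=0$. The case $r=0$ is trivial.
\end{proof}

\subsection{Two Laplace-type integrals}

Let $\om_*$ be a minimizer for the limiting data. Let $N\subset H$ be a finite-dimensional
space of $C^2$ functions containing $\ker I$. Then $I$ is coercive on $N^\perp$. For $z\in N$
near the $N$-component of $\om_*-\om_0$, let $\Phi(z)$ be the local minimum of
$J(\om_0+z+\cdot)$ on $N^\perp$. The minimum point is $C^1$ in $(z,x,x',r)$, so $\Phi$ is
$C^2$.

\begin{lemma}\label{red}
A small neighbourhood of $\om_*$ contributes to $\K$ an amount comparable to
\[
h^{-\frac12\dim N}\int e^{-(\Phi(z)-d^2)/4h}\,dz .
\]
\end{lemma}

\begin{proof}
Condition on the $N$-component $z$ of $\sqrt{2h}B$. By the Cameron--Martin formula, recentre
the other component $\sqrt{2h}B^\perp$ at the minimum point. The linear terms cancel. What
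remains is the expectation, over the neighbourhood, of
\[
A^{-n'/2}\exp\Big(-\tfrac14(r_*^2/A)''(\om_*)[B^\perp,B^\perp]
+O(\epsilon\|B^\perp\|_{L^2}^2)\Big).
\]
Here $A\sim1$, and $\epsilon$ is small with the neighbourhood. The quadratic form is bounded
on $L^2$, the covariance of $B^\perp$ is of trace class, and $I$ is coercive on $N^\perp$. So
the expectation is $\sim1$.
\end{proof}

\begin{lemma}\label{cusp}
Let $\Phi(z,b)$ be $C^2$ on a fixed box centred at $0\in\R^2$, with $\Phi(-z,-b)=\Phi(z,b)$
and $-\partial_z\partial_b\Phi\sim1$. Suppose that $\partial_z\Phi=0$ along a curve
$z=z(\sigma)$, $b=\sigma E(\sigma^2)$, where $z(0)=0$, $z'\sim1$ and $E'\sim1$. If $a=E(0)$
and $b$ are small enough, then for $h\le1$
\[
\int e^{-(\Phi(z,b)-\min\Phi(\cdot,b))/h}dz\sim h^{1/2}\big(|a|+|b|^{2/3}+h^{1/2}\big)^{-1/2}.
\]
The minimum is attained at a point of the curve where $E\ge0$.
\end{lemma}

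\begin{proof}
We may assume $b\ge0$. For $z\ge0$, the difference $\Phi(z,b)-\Phi(-z,b)$ vanishes at $b=0$
and decreases in $b$. So it suffices to integrate over $z\ge0$. Choose $\sigma_0\ge0$ with
$e_0=E(\sigma_0^2)\ge0$ and $b=\sigma_0e_0$. For $\sigma\ge0$,
\[
\partial_z\Phi(z(\sigma),b)\sim\sigma E(\sigma^2)-b
\sim(\sigma-\sigma_0)\big(e_0+\sigma(\sigma+\sigma_0)\big).
\]
Hence $\Phi-\min\Phi\sim(e_0+\sigma_0^2)(\sigma-\sigma_0)^2+(\sigma-\sigma_0)^4$. Finally,
$e_0-a\sim\sigma_0^2$ and $b=\sigma_0e_0$ give $e_0+\sigma_0^2\sim|a|+b^{2/3}$.
\end{proof}

\subsection{Arcs of one period with $x_*\ne0$}\label{s43}

Let $\om_*$ cover exactly one period, with $\rho_*=\rho'_*>0$. In its plane, write
$x=(\bar\rho+\frac b2)e^{-i\phi/2}$ and $x'=(\bar\rho-\frac b2)e^{i\phi/2}$. We allow $\phi$
to exceed $\pi$.

\emph{The endpoint map.} At unit speed, a nearby solution is one period minus a short arc of
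signed duration $\epsilon$. Let $\varrho(t)$ be the radius at time $t$ from the midpoint of
the short arc. Put $\varrho=\varrho(0)$ and $\sigma=\dot\varrho(0)$. Then
$(\varrho,\sigma,\ell,\epsilon)$ are $C^1$ coordinates on these solutions, and
\begin{gather*}
y:=\sigma^2=1-\ell^2\varrho^{-2}-\la^2\varrho^{2\ga},\qquad
\rho=\varrho(\epsilon/2),\qquad\rho'=\varrho(-\epsilon/2),\\
(\phi,r)=-\nabla G(\ell,\la)-\int_{-\epsilon/2}^{\epsilon/2}\mathsf w\,dt,\qquad
\mathsf w=\big(\ell\varrho(t)^{-2},\ \la\varrho(t)^{2\ga}\big).
\end{gather*}
The function $\varrho(t)$ is analytic in all its arguments, and invariant under
$(t,\sigma)\mapsto(-t,-\sigma)$. So $b=\sigma E$ with $E=\epsilon+O(\epsilon^2)$, and
$\bar\rho,\phi,r,E$ are $C^1$ functions of $(\varrho,\ell,\la,\epsilon)$. They are also
defined for small $y<0$, once $f$ is extended past $\ell_c$ as a $C^2$ function. At
$\epsilon=0$,
\[
d\bar\rho=d\varrho,\qquad dE=d\epsilon,\qquad
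d(\phi,r)=-\mathsf H\,d(\ell,\la)-\mathsf w\,d\epsilon .
\]
By Lemma \ref{aps}, $(\bar\rho,\phi,r,E)$ can replace $(\varrho,\ell,\la,\epsilon)$ as
variables. At fixed $\bar\rho$,
\[
dy=-2\mathsf w\cdot d(\ell,\la)=2\mathsf w\cdot\mathsf H^{-1}\big(d(\phi,r)+\mathsf w\,dE\big).
\]
We can therefore solve for $E$. The solutions are parametrized by $(\sigma,\bar\rho,\phi,r)$,
and
\begin{equation}\label{nf}
b=\sigma E(\sigma^2;\bar\rho,\phi,r),\qquad\partial_yE>0,\qquad\nabla_{\phi,r}E\ne0 .
\end{equation}

\emph{The kernel.} At $\om_*$ we have $\partial_\sigma b=2\sigma^2\partial_yE$. So the planar
part of $\ker I$ is trivial if $\sigma\ne0$, and is spanned by $\partial_\sigma$ if
$\sigma=0$. There is no null vector normal to the plane. Indeed, such a vector would solve
$\ddot v+qv=0$. If $\ell\ne0$, then $\phi<\pi$, so some component of $\om_*$ is a positive
solution on $[0,1]$, and Sturm's theorem applies. If $\ell=0$, every direction lies in a plane
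containing $\om_*$, and the null vector just found is parallel to $\om_*$.

\emph{The degenerate case $\sigma=0$.} Take $N=\ker I$. The involution
$\om\mapsto\overline{\om(1-\cdot)}$ changes the signs of $\sigma$ and $b$. Hence
$\Phi(-z,-b)=\Phi(z,b)$, and the coordinate $z(\sigma)$ of the solution is odd. At a critical
point, the first variation formula gives $\partial_b\Phi=-|\om|'(0)-|\om|'(1)$. For the
limiting values of $(\bar\rho,\phi,r)$ this equals $-2d\sigma+o(\sigma)$, while
$b=O(\sigma^3)$. Therefore
\begin{equation}\label{mixed}
z'(0)\,\partial_z\partial_b\Phi=-2d\ne0 .
\end{equation}
After orienting $z$, Lemma \ref{cusp} applies. By Proposition \ref{cut}, $\min\Phi=d^2$. So
$\om_*$ contributes $\sim(|a|+|b|^{2/3}+h^{1/2})^{-1/2}$, where $a=E(0;\bar\rho,\phi,r)$. It is
the only arc of one period with its data, because $(\phi,r)$ determines the orbit and $\rho$
is an apsis. Any other minimizer is nondegenerate and contributes $O(1)$.

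The function $a$ vanishes exactly at the data of arcs of one period that start at an apsis.
This means that $\bar\rho e^{i\phi/2}$ lies on $r^{1/(\ga+1)}\mathcal C$, or on its mirror
image if $\phi>\pi$. Note that $\mathcal C$ is a simple arc, by Lemma \ref{aps}. The zero set
of $a$ is dilation invariant, so \eqref{nf} gives $\nabla_{\bar\rho,\phi}a\ne0$. Since
$|\zeta-\bar\rho e^{i\phi/2}|\le|b|$, we get $|a|+|b|\sim D+|b|$. As $T\sim1$, this is (ii).
For $n=1$ we have $|a|\sim|r-c_\ga\bar\rho^{\ga+1}|$, which gives (i).

\subsection{The case $x_*=x'_*=0$}\label{s44}

Dilate so that $r=c_\ga$. The limiting minimizers are $\varphi e$ with $e\in\mathbb S^{n-1}$,
where $\varphi(s)=\varphi(1-s)>0$ on $(0,1)$. The nearby solutions issuing from $0$ are
$c\,\varphi(c's)e$. A variation fixing $x'$ fixes $c'$, and then $r$ fixes $c$. Thus
$\ker I=\varphi e^\perp$, which is trivial if $n=1$.

Let $n\ge2$. Apply Lemma \ref{red} with $N=\varphi\R^n$, and integrate out the nondegenerate
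variable $|z|$. This gives
\begin{equation}\label{sph}
\K\sim h^{-\frac{n-1}2}\int_{\mathbb S^{n-1}}e^{-(\Psi(e)-\min\Psi)/4h}\,de .
\end{equation}
The function $\Psi(e;x,x')$ is $C^2$, $O(n)$-invariant and symmetric in $x,x'$. Put
\[
x_+=x+x',\qquad x_-=\tfrac12(x-x'),\qquad T_0=|x_+|+|x_-|^2,
\]
so that $T\sim h+T_0$. By Taylor's formula and invariance, with $\alpha=2\dot\varphi(0)>0$,
\begin{equation}\label{tay}
\Psi=c_0+c_1|x_-|^2-\alpha\,e\cdot x_+-\beta(e\cdot x_-)^2+o(T_0).
\end{equation}
This holds in $C^2(\mathbb S^{n-1})$, since derivatives in $e$ are rotations of $(x,x')$.

To find $\beta$, take arcs of one period with $\ell=\rho/2\to0$. For them $x_+\perp x_-$ and
$|x_+|=2\rho\cos(\phi/2)=(\frac\kappa2+o(1))|x_-|^2$. They are minimizers. So, with axes
along $x_-$ and $x_+$, their limiting initial direction $e$ minimizes
$-\frac{\alpha\kappa}2e_2-\beta e_1^2$. From $\ell=\rho/2$ we get $e_1^2=\frac34$. This
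forces $e_2=\frac12$ and $\beta=\alpha\kappa/2$.

Similarly, near $0$ the curve $r^{1/(\ga+1)}\mathcal C$ is a $C^1$ graph
$|x_+|=\mathsf c(|x_-|)$, with $\mathsf c(t)=(\kappa+o(1))t^2$. Therefore
\begin{equation}\label{D}
D\sim\big||x_+|-\mathsf c(|x_-|)\big|\lesssim T_0,\qquad
|\rho-\rho'|=\frac{2|x_+\cdot x_-|}{\rho+\rho'}\le T_0 .
\end{equation}

If $T_0\lesssim h$, the integral in \eqref{sph} is $\sim1$ and $S\sim T\sim h$, as required.
Otherwise we may assume that $h/T_0\to0$, $x_+/T_0\to\xi_+$ and $x_-/\sqrt{T_0}\to\xi_-$. Let
$e$ minimize $\Psi_0(e)=-e\cdot\xi_+-\frac\kappa2(e\cdot\xi_-)^2$. Then
$\xi_++\kappa(e\cdot\xi_-)\xi_-=\mu e$ for some $\mu$, and
\[
2\big(\Psi_0(e')-\Psi_0(e)\big)=\mu|e'-e|^2-\kappa\big((e'-e)\cdot\xi_-\big)^2 .
\]
So $\mu\ge\kappa|\xi_-|^2$, and the minimum is nondegenerate unless
\begin{equation}\label{deg}
\xi_+\perp\xi_-,\qquad|\xi_+|=\kappa|\xi_-|^2 .
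\end{equation}
If \eqref{deg} fails, then $\K\sim T^{-(n-1)/2}$, and $S\sim T$ by \eqref{D}.

Suppose that \eqref{deg} holds. Choose axes so that $x_-=(t,0,\dots,0)$ and
$x_+=\kappa t^2(\nu_1,\nu_2,0,\dots,0)$, with $\nu\to(0,1)$. Then
\[
\Psi_t:=\frac{\Psi-c_0-c_1t^2}{\alpha\kappa t^2}\longrightarrow
-\nu_1e_1-\nu_2e_2-\tfrac12e_1^2 .
\]
For $\nu=(0,1)$, the limit has its only minimum at $e_2=1$. Near this point the convergence
holds in $C^\infty$ in $(e,\nu)$, even for noninteger $\ga$. Indeed, the paths defining
$\Psi$ are $C^1$-close to $\varphi e$ by their Euler equation, and $e$ is almost orthogonal to
$x$ and $x'$. So these paths stay at distance $\gtrsim t$ from the origin. There the $k$-th
derivative of $J$ is $O(t^{2-k})$ for $k\ge2$. By implicit differentiation, the same holds for
the $k$-th derivative of $\Psi$ in $(x,x')$. Thus $\Psi_t$ is bounded in every $C^k$, which
proves the claim.

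Integrate out $e_3,\dots,e_n$. These variables are nondegenerate, and critical at $0$ by
symmetry. Write $(e_1,e_2)=(\sin z,\cos z)$. The function $\Psi_t$ is even in $(z,\nu_1)$. Its
critical set is the graph $\nu_1=zE(z^2)$ of an odd function which is $C^\infty$-close to
$\nu_2\tan z-\sin z$. So $E'$ is close to $\frac12$, and Lemma \ref{cusp} gives
\[
\K\sim t^{-(n-1)}\big(|a|+|\nu_1|^{2/3}+\sqrt h/t\big)^{-1/2}.
\]
Here $\partial a/\partial\nu_2\sim1$. Also $a=0$ when $\kappa t^2\nu_2=\mathsf c(t)$, since
\S\ref{s43} then provides a symmetric degenerate minimizer. By \eqref{D},
$|\nu_1|\sim|\rho-\rho'|/t^2$ and $|a|+|\nu_1|\sim D/t^2+|\nu_1|$. As $T\sim t^2$, we obtain
$\K\sim T^{-(n-1)/2}(S/T)^{-1/2}$, which is (ii).

\subsection{Proof of Theorem \ref{main} for $\ga\ge1$}

By Lemma \ref{one} and Proposition \ref{cut}, \S\S\ref{s43}--\ref{s44} cover every limit that
has a degenerate minimizer. At any other limit there are finitely many minimizers, and Lemmas
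\ref{loc} and \ref{red} give $\K\sim1$. The claimed bounds are then $\sim1$ too, because at
$h=0$ they are singular only at the degenerate data found above.\qed

\section{Sharp estimates in the case $0<\ga<1$}

In this section $n\ge1$, (N) holds, $0<\rho\le\rho'$, $\phi<\pi$ and $r>0$. Let $\om$ be a
minimizer. From $|\dot\om|\le d\lesssim1$ and $r^2\le d^2A(\om)$ we get
$\max|\om|\sim A(\om)\sim1$ and $\la\sim r$.

\subsection{Preliminaries}

The minimum of $J$ does not change if we allow paths in $\R^{n+1}$. Indeed, any path can be
replaced by one in the span of $x,x'$ with the same modulus and no more energy. Perturbing
$\om$ in the new direction and using Fatou's lemma, we find
\[
Q(v):=\int\big(|\dot v|^2-q|v|^2\big)\ge0\qquad(v\in H).
\]
In particular $q\in L^1$, so $A$ is differentiable at $\om$, and \eqref{EL} holds on all of
$[0,1]$. No nontrivial solution of $\ddot v+qv=0$ has two interior zeros. Apply this to the
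components of $\om$. Since $\phi<\pi$, it shows that $\delta>0$ and that $\om$ turns through
exactly $\phi$.

For $\eta=\om+v$ with $v\in H$, a direct computation using \eqref{EL} gives
\begin{equation}\label{id}
J(\eta)-J(\om)=Q(v)+\D(\eta)+\mathcal R(\eta),\qquad
\mathcal R(\eta)=\la^2\frac{(A(\eta)-A(\om))^2}{A(\eta)},
\end{equation}
where
$\D(\eta)=\la^2\int\big(|\om|^{2\ga}+\ga|\om|^{2\ga-2}(|\eta|^2-|\om|^2)-|\eta|^{2\ga}\big)$.
For $t\ge0$ we have $1+\ga(t^2-1)-t^{2\ga}\sim(t-1)^2$ and $|t^\ga-1|\le|t-1|$. Hence
\begin{equation}\label{Pi}
\D(\eta)\sim\Pi(\eta):=\int q\,(|\eta|-|\om|)^2,\qquad
\la^2\big(\sqrt{A(\eta)}-\sqrt{A(\om)}\big)^2\lesssim\Pi(\eta).
\end{equation}
So all minimizers have the same modulus. With $\eta=\om+\sqrt{2h}B$, put
\[
Z_c=\E\exp\Big(\frac12\int q|B|^2-\frac ch\,\Pi(\eta)\Big).
\]

\begin{lemma}\label{Z}
If $Z_c\sim Z$ for every $c>0$, with constants depending on $c$, then $\K\sim Z$.
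\end{lemma}

\begin{proof}
By \eqref{FK}, \eqref{id} and the Cameron--Martin formula,
\begin{equation}\label{KE}
\K\sim\E\Big[A(\eta)^{-n'/2}\exp\Big(\frac12\int q|B|^2-\frac{\D+\mathcal R}{4h}\Big)\Big].
\end{equation}
Suppose that $r^2\ge Lh$, with $L$ large. Then $A^{-n'/2}e^{-\mathcal R/4h}\lesssim1$, which
gives the upper bound. The event $\Pi>L'h$ contributes at most $e^{-cL'/2}Z_{c/2}\le Z_c/2$ to
$Z_c$, if $L'$ is large. On its complement, \eqref{Pi} gives $A\sim1$ and
$\mathcal R\lesssim h$, provided $L\gg L'$. This gives the lower bound.

If $r^2\le Lh$, then $\K\sim1$ by Lemma \ref{simple}. Also $Z\sim1$, because
\[
\E e^{\frac12\int q|B|^2-\D/4h}
=\E e^{(d^2-|x-x'|^2-2\la r+\la^2A(\om_0+\sqrt{2h}B))/4h}\sim1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{shape}
After reversing time if necessary when $\rho=\rho'$, there is $s_1\sim\rho$ with $1-s_1\sim1$
such that, with $s_2=(1+s_1)/2$,
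\[
|\om(s)|\sim\delta+|s-s_1|\ \text{ on }[0,s_2],\qquad
|\om(s)|\sim\rho'+1-s\ \text{ on }[s_2,1].
\]
\end{lemma}

\begin{proof}
If $\delta\sim1$, take $s_1=\frac12$. If $\delta$ is small, then $d\sim1$. For a small
constant $c$, we have $(|\om|^2)''=2d^2-2(\ga+1)\la^2|\om|^{2\ga}\sim1$ on $\{|\om|\le c\}$. So
on each component of this set, $|\om|$ is comparable to its minimum plus the distance to the
minimum point. By Lemma \ref{one} there are at most two components. If there is one, then
$\rho'>c$. If there are two, they contain $0$ and $1$. Since $\rho\le\rho'$ and at most one
period is covered, we may then assume that the second minimum is at $s=1$. In both cases
$\delta$ is attained at a point $s_0$ of the first component, and we take $s_1=s_0+\delta$.
\end{proof}

Write $\sigma=|s-s_1|$, $\om_i=\om(s_i)$ and $\q(t)=r^2\int_0^t(\delta+s)^{2\ga-2}ds$. Let
$\psi(a,\cdot)$ solve $\ddot v+qv=0$ with $v(a)=0$ and $\dot v(a)=1$. If $\om$ turns through
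$\theta$ on $[a,b]$, then
\[
\psi(a,b)=|\om(a)||\om(b)|\,\frac{\sin\theta}\theta\int_a^b|\om|^{-2}.
\]
The integrals of $|\om|^{-2}$ over $[0,s_1]$ and $[s_1,1]$ are both $\sim1/\delta$. So the
angles swept on these two intervals lie in $[c\phi,(1-c)\phi]$. It follows that
$\psi(a,b)\sim b-a$ within each of $[0,s_1]$, $[s_1,s_2]$, $[s_2,1]$, and that
\[
\psi(s_1,1)\sim\rho',\qquad\psi(0,1)\sim\ve .
\]
Let $\varphi$ equal $\psi(0,s)/\psi(0,s_1)$ for $s\le s_1$, and $\psi(s,1)/\psi(s_1,1)$ for
$s\ge s_1$. On the three intervals it is comparable to $s/\rho$, $1+\sigma/\rho'$ and
$(1-s)/\rho'$. Test its equation against the piecewise affine function $\Lambda$ with
$\Lambda(0)=\Lambda(1)=0$ and $\Lambda(s_1)=1$. We get
\begin{equation}\label{tri}
\frac{\psi(0,1)}{\psi(0,s_1)\psi(s_1,1)}+\int q\varphi\Lambda=\frac1{s_1(1-s_1)},
\qquad\text{so}\qquad\frac\ve{\rho'}+\rho\,\q(1)+\frac{r^2\rho}{\rho'}\sim1 .
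\end{equation}
Together with $\delta\le\rho$, this gives
\begin{equation}\label{bds}
\pi-\phi\le\frac\ve{\rho'}\lesssim1,\qquad\int q\lesssim\q(1)\lesssim\frac1\rho,\qquad
\W\lesssim\frac1\rho,\qquad w^2\gtrsim h\rho .
\end{equation}
Since $\rho(\q(1)-\q(\rho))\lesssim r^2\rho^\ga$, \eqref{tri} also shows that at least one of
the following holds:
\[
\text{(a) }\ve\sim\rho';\qquad\text{(b) }\rho\sim\rho'\text{ and }r\sim1;\qquad
\text{(c) }\rho\,\q(\rho)\sim1 .
\]

By the classical formula of Cameron and Martin, the weight $e^{\frac12\int q|B|^2}$ has total
mass $\psi(0,1)^{-n/2}$. It turns $B$ into the Gaussian Markov process with covariance
$\psi(0,s)\psi(s',1)/\psi(0,1)$ for $s\le s'$. Condition on the values $y_1,y_2$ of the path at
$s_1,s_2$. From now on, $\eta$ denotes the conditional mean. It is the piecewise solution of
$\ddot\eta+q\eta=0$ through $x,y_1,y_2,x'$.

The Gaussian remainder $\xi$ satisfies
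$\E\int q|\xi|^2\lesssim h\int q\dist(s,\{0,s_1,s_2,1\})\,ds\lesssim h$. Moreover $\sqrt\Pi$ is
$1$-Lipschitz on $L^2(q\,ds)$. So dropping $\xi$ changes only $c$ and a bounded factor: use
Fernique's theorem for the upper bound and Jensen's inequality for the lower bound. Thus $Z_c$
lies between constant multiples of
\begin{equation}\label{fin}
h^{-n}\rho^{-n/2}\iint e^{-c'\F/h}\,dy_1\,dy_2,\qquad
\F=\frac\ve{\rho\rho'}|z|^2+\rho'|z'|^2+\Pi(\eta),
\end{equation}
for two values of $c'$. Here
\[
z=y_1-\om_1,\qquad z'=y_2-k(y_1-o),\qquad k=\varphi(s_2)\sim\frac1{\rho'},\qquad
o=-\frac{\psi(s_1,s_2)}{\psi(s_2,1)}\,x' .
\]

\subsection{Estimates of $\F$}

Since $\om_2=k(\om_1-o)$, the sphere $\Sigma$ with centre $o$ through $\om_1$ has radius
$R\sim\rho'\sim|o|$. Put
\[
X=|y_1-o|-R,\quad Y=|y_1|-|\om_1|,\quad W=|y_2|-|\om_2|,\quad E=|y_1|^2-|\om_1|^2,\quad
t=\delta+|z| .
\]
Then $t\sim\delta+|Y|$ and $E\sim tY$. Let $y_1^*$ be the point of $\Sigma$ nearest to $y_1$,
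and $y_2^*=k(y_1^*-o)$.

\begin{proposition}\label{F}
We have $\F(y)\sim\mathcal N+\F(y^*)$, where $\mathcal N=X^2/\rho+W^2+\rho'|y_2-y_2^*|^2$. If
$y=y^*$, then
\begin{equation}\label{FS}
\F\sim\frac\ve{\rho\rho'}|z|^2+Y^2\,\W(\delta+|Y|).
\end{equation}
\end{proposition}

\begin{proof}
We use throughout that $|\eta|-|\om|\sim(|\eta|^2-|\om|^2)/(|\om|+|\eta-\om|)$. By
\eqref{bds} we also have
\begin{equation}\label{ang}
\frac1\rho\,\big((\hat x-\hat o)\cdot z\big)^2\lesssim\frac\ve{\rho\rho'}|z|^2 .
\end{equation}
On $[0,s_1]$ we have $\eta=\om+\varphi z$ and
\begin{equation}\label{first}
|\eta|^2-|\om|^2=\varphi^2(E+2j\,\hat x\cdot z),\qquad
j=\rho\,\frac{\psi(s,s_1)}{\psi(0,s)}\sim\frac\sigma\varphi .
\end{equation}

\emph{Step 1: proof of \eqref{FS}.} Here $t\lesssim\rho'$, $E=2\,o\cdot z$, and
$\eta=\om+\varphi z$ on all of $[0,1]$. On $[s_1,1]$, the function $2\om\cdot z+\varphi|z|^2$
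solves $\ddot v+qv=0$. It equals $E$ at $s_1$ and $0$ at $s_2$. Hence
\[
|\eta|^2-|\om|^2=E\,\varphi(s)\,\frac{\psi(s,s_2)}{\psi(s_1,s_2)}\qquad\text{on }[s_1,1].
\]
On $[s_1,s_2]$ this gives
\[
|\eta|-|\om|\sim(s_2-s)\,Y\,\frac{t(1+\sigma/\rho')}{t+\sigma}
\sim(s_2-s)\,Y\,\frac t{t+\min(\sigma,\rho')} .
\]
So this interval contributes $\sim Y^2\W(t)$ to $\Pi$. On $[s_2,1]$ we get
$||\eta|-|\om||\lesssim t|Y|/\rho'$. On $[0,s_1]$, \eqref{first} gives
\[
\big||\eta|-|\om|\big|\lesssim\frac{t|Y|}{t+\sigma}+\frac{t|Y|}{\rho'}
+|(\hat x-\hat o)\cdot z| .
\]
We have $\q(1)t^2/\rho'^2\lesssim\W(t)$. By this and \eqref{ang}, both contributions are
bounded by the right side of \eqref{FS}.

\emph{Step 2: $\mathcal N\lesssim\F$.} We use an elementary fact. If $|j'|\sim1$ and
$0\le j\lesssim L$ on an interval of length $L$, then the mean of $(a+bj)^2$ is
$\sim a^2+b^2L^2$.

On the first half of $[s_2,1]$ we have
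$|\eta|^2-|\om|^2\sim|y_2|^2-|\om_2|^2+2\tilde j\,x'\cdot(y_2-\om_2)$, where
$\tilde j=\psi(s_2,s)/\psi(s,1)$ has derivative $\sim1$. Hence $\Pi\gtrsim r^2W^2$.

Next we show that $X^2/\rho\lesssim\F$. In case (a) this is clear, as $|X|\le|z|$. In case
(b) it follows from $k|X|\le|W|+|z'|$. In case (c), apply the elementary fact to
\eqref{first} on dyadic intervals in $\sigma\le s_1/2$:
\[
\Pi\gtrsim\int_0^{s_1/2}q\,\frac{E^2+\sigma^2(\hat x\cdot z)^2}{(t+\sigma)^2}\,d\sigma
\gtrsim\q(\rho)\Big(\frac{E^2}{(t+\rho)^2}+(\hat x\cdot z)^2\Big).
\]
For the last term, note that either $|z|\gg\delta$ and $|E|\sim t^2$, or
$t\sim\delta\lesssim s_1$. Since $X\sim(E-2\,o\cdot z)/(t+\rho')$, the claim follows from
\eqref{ang}.

If $r$ is small, then $\rho'\sim1$ and $|W|\le k|X|+|z'|$. So $W^2\lesssim\F$ in all cases.
Finally, $|y_2-y_2^*|$ and $|z'|$ differ by at most $k|X|$, and
$\rho'k^2X^2\lesssim X^2/\rho$.

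\emph{Step 3: $|\sqrt{\F(y)}-\sqrt{\F(y^*)}|\lesssim\sqrt{\mathcal N}$.} For the two
quadratic terms this follows from \eqref{bds}. For $\sqrt\Pi$ we make three moves. Moving
$y_1$ to $y_1^*$, with $y_2$ fixed, changes it by $O(|X|/\sqrt\rho)$.

Let $\chi$ be the coefficient of $y_2$ in $\eta$. It is supported in $[s_1,1]$, and
$\chi\lesssim\dist(s,\{s_1,1\})$. So $\int q\chi\lesssim1$. Moving $y_2$ radially to the
sphere of radius $|\om_2|$ therefore changes $\sqrt\Pi$ by $O(|W|)$.

Now $\eta=\chi y_2+\upsilon$ on $[s_1,1]$, with $|\upsilon|\lesssim\rho'$. If $|a|=|a'|$, then
$||\chi a+\upsilon|-|\chi a'+\upsilon||$ is at most $\chi|a-a'|$, and also at most
$|\upsilon||a-a'|/|a|$. Multiply these two bounds. We find that rotating $y_2$ to $y_2^*$
changes $\sqrt\Pi$ by $O(\sqrt{\rho'}\,|y_2-y_2^*|)$.

Steps 2 and 3 together give the first assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main} (iii)}

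In \eqref{fin}, integrate first in $y_2$. For every $h>0$,
\begin{equation}\label{y2}
\int e^{-c(W^2+\rho'|y_2-y_2^*|^2)/h}\,dy_2\sim h^{n/2}\min(1,\rho'+h)^{-\frac{n-1}2}.
\end{equation}
Use polar coordinates about $o$ for $y_1$. The radial integral is
$\sim\sqrt{h\rho}\,(\rho'^2+h\rho)^{(n-1)/2}$. If $n=1$, then $\Sigma$ has two points and
$Z_c\sim1$. This proves (i) for $xx'\ge0$.

Let $n\ge2$. We claim that the mean of $e^{-c\F(y^*)/h}$ over $\Sigma$ is comparable to
\begin{equation}\label{mean}
\Omega(w)^{-1/2}\,\Omega(\delta+w)^{1-n/2},\qquad
\Omega(v)=1+\frac{\ve\rho'}{h\rho}+\frac{\rho'^2}{v^2}.
\end{equation}
In case (a), the first term of \eqref{FS} dominates, and both values of $\Omega$ are
$\sim1+\rho'^2/h\rho$. So the claim holds. Otherwise $\phi\ge\pi/2$ by \eqref{bds}, and the
angle between $\om_1$ and $o$ stays away from $0$ and $\pi$. Let $\vartheta$ be the angle at
$o$ between $0$ and $y_1$, and $\vartheta_0$ its value at $\om_1$. The laws of sines and
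cosines give
\[
\vartheta_0\sim\delta/\rho',\qquad E\sim\rho'^2(\vartheta^2-\vartheta_0^2),\qquad
Y\sim\rho'(\vartheta-\vartheta_0).
\]
Moreover $Y^2\W(\delta+|Y|)/h$ lies between $(Y/w)^2$ and $(Y/w)^4$. So the integral
concentrates on the intersection of two sets: a cap of radius $(h\rho\rho'/\ve)^{1/2}$ about
$\om_1$, and a band of width $w$ about the parallel through $\om_1$. This parallel has radius
$\sim\delta$, which gives \eqref{mean}.

Collecting the factors, we get $Z_c\sim\tilde S^{-1/2}\tilde T^{1-n/2}$, where
\[
\tilde S=\mu\,\Omega(w),\qquad\tilde T=\mu\,\Omega(\delta+w),\qquad
\mu=\frac{h\rho(\rho'+h)}{\rho'^2+h\rho}.
\]
In case (c) we have $\W(t)\gtrsim1/\rho$ for $t\ge\rho$, so
$\delta+w\lesssim\rho+\sqrt{h\rho}$.

If $h\le\rho'$, then $\mu\sim h\rho/\rho'$, and $\tilde S\ge\tilde T\gtrsim h$ in each of the
cases (a), (b), (c). Hence $\tilde S\sim S$ and $\tilde T\sim T$. If $h\ge\rho'$, then in each
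case both values of $\Omega$ are $\sim1+\rho'^2/h\rho$. Hence $\tilde S\sim\tilde T\sim h$,
while $S\sim T\sim h$ by \eqref{bds}. Lemma \ref{Z} completes the proof.\qed

\begin{remark}\label{zero}
Let $\om$ be a solution with $\om(0)=0$, no other zero, and $\max|\om|=1$. Then
$|\om(s)|\sim\min(s,\rho'+1-s)$, $\int sq\lesssim1$ and $\psi(0,s)\sim|\om(s)|$. The argument
above applies with $s_1=0$ and $y_1=0$ fixed. The parts of Steps 2 and 3 that concern $y_2$
give $\F\sim W^2+\rho'|y_2-\om_2|^2$. So by \eqref{y2},
$Z_c\sim\min(1,\rho'+h)^{-(n-1)/2}$ for all $h>0$.
\end{remark}

\section{Sharp estimates in the remaining case: $n=1$, $0<\ga<1$}

It remains to treat $x=-\rho<0<x'=\rho'$. We may assume that $\rho\le\rho'$. By Lemma
\ref{simple} we may also assume that $r^2/h$ is large. We condition on the first zero $\tau$
of the path.

\subsection{Preliminaries}

Let $y$ be the generalized sine, with $\dot y^2+y^{2\ga}=1$ and $y(0)=0$. Let $\pi_\ga$ be its
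first positive zero. On $(0,\pi_\ga)$ put
\[
k=y-\theta\dot y,\qquad\mu=y^{-\ga-1}\int_0^\theta y^{2\ga}.
\]
Then $k$ increases, $k\sim\theta^{2\ga+1}$, and
\[
\mu'=k\,y^{-\ga-2},\qquad\big(\log(\theta y^{\ga-1})\big)'=\frac{\ga y+(1-\ga)k}{\theta y}.
\]
So $\mu$ and $\theta y^{\ga-1}$ both increase from $0$ to $\infty$. Let
$(\tau_1,\tau_2)=(\tau,1-\tau)$ and $(\rho_1,\rho_2)=(\rho,\rho')$. The equations
\begin{equation}\label{sys}
\rho_i=\alpha_iy(\theta_i),\qquad\la\tau_i=\theta_i\alpha_i^{1-\ga},\qquad
r_i=\rho_i^{\ga+1}\mu(\theta_i),\qquad r_1+r_2=r
\end{equation}
then have a unique solution, which is smooth in the data.

Let $\om_\tau$ be the path with modulus $\alpha_iy(\theta_i|s-\tau|/\tau_i)$ on the $i$-th side
of $\tau$. On each side it solves $\ddot\om+q\om=0$, with $\la=r/A(\om_\tau)$, and has no
interior zero. So $Q\ge0$ on each side. By \eqref{id}, $\om_\tau$ minimizes $J$ among the
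paths that vanish at $\tau$. Thus $\Phi(\tau)=J(\om_\tau)$ has minimum $d^2$, and
\[
\Phi'=E_2-E_1,\qquad E_i=\la^2\alpha_i^{2\ga}=(\alpha_i\theta_i/\tau_i)^2 .
\]
At a minimum of $\Phi$ we have $\alpha_1=\alpha_2$, and $\theta_1+\theta_2\le\pi_\ga$ by Lemma
\ref{one}.

The maximum $M_i$ of $|\om_\tau|$ on the $i$-th side satisfies
\[
M_i\sim\alpha_i\theta_i\sim\rho_i+r_i^{1/(\ga+1)},\qquad r_i\sim\la\tau_iM_i^{2\ga}.
\]
In particular $M_1+M_2\sim1$ and $\la\lesssim1$. Differentiating \eqref{sys}, we find
$d\log\alpha_i=-\nu_i\,d\log(\la\tau_i)$ and $dr_i=m_i\,d\log(\la\tau_i)$, where
\[
\nu_i=\frac{\theta\dot y}{\ga y+(1-\ga)k}(\theta_i),\qquad
m_i=\alpha_i^{\ga+1}\frac{\theta k}{\ga y+(1-\ga)k}(\theta_i)\sim r_i .
\]
The $\nu_i$ are bounded, and tend to $1/\ga$ as $\theta_i\to0$. From $dr_1+dr_2=0$ we get
\begin{equation}\label{der}
\tau(1-\tau)\frac d{d\tau}\log\frac{E_2}{E_1}=2\ga\,\frac{m_2\nu_1+m_1\nu_2}{m_1+m_2}.
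\end{equation}

Given $\tau$, the modulus of the Brownian path on $[0,\tau]$ is that of a three-dimensional
bridge ending at $0$ (see \cite{RY}). It is followed by an independent one-dimensional bridge.
Inserting the first passage density in \eqref{FK}, we obtain
\begin{equation}\label{tau}
\K\sim\int_0^1\frac{\rho\,\K^\tau}{\sqrt{h\tau^3(1-\tau)}}\,e^{-(\Phi(\tau)-d^2)/4h}\,d\tau .
\end{equation}
Here $\K^\tau$ is the expectation \eqref{KE} for $\om_\tau$ and these two bridges. The
corresponding $Z_c$ is a product of two factors. After rescaling, Remark \ref{zero} applies to
them with $n=3$ and $n=1$. So the proof of Lemma \ref{Z} gives
\begin{equation}\label{Kt}
1\lesssim\K^\tau\lesssim M_1/\rho\qquad\text{whenever }A(\om_\tau)\sim1 .
\end{equation}

\subsection{Proof of Theorem \ref{main} (i) for $0<\ga<1$}

\textbf{Case 1: $\rho_*>0$.} By Lemma \ref{loc}, only a compact subinterval of $(0,1)$ matters
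in \eqref{tau}. There $\K^\tau\sim1$. If $r_*=0$, then $\theta_i\to0$, the right side of
\eqref{der} tends to $2$, and $\K\sim1$.

Let $r_*>0$. By \eqref{der}, at a minimum $\Phi''$ has the sign of
$k(\theta_2)\dot y(\theta_1)+k(\theta_1)\dot y(\theta_2)$. Say $\theta_1\le\theta_2$. Then
$\dot y(\theta_1)\ge|\dot y(\theta_2)|$, and $k$ is strictly increasing. So $\Phi''>0$, and
$\K\sim1$, unless $\theta_1=\theta_2=\pi_\ga/2$.

This exception requires $\rho_*=\rho'_*$ and $r_*=c_\ga\rho_*^{\ga+1}$. For these data a
minimum has $\theta_1=\theta_2$ or $\theta_1+\theta_2=\pi_\ga$. By \eqref{sys}, either
alternative forces $\theta_1=\theta_2=\pi_\ga/2$. So $\tau=\frac12$ is the only minimum. The
proofs of \eqref{nf} and \eqref{mixed} for $n=1$ use only the motion near the turning point
and $G=f(0)\la^{-1/\ga}$. They therefore apply to $\Phi$, with $z=\pm(\tau-\frac12)$. Lemma
\ref{cusp} then gives (i).

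\textbf{Case 2: $\rho_*=0$.} We must show that $\K\sim1$. For the limiting data there is a
solution without interior zeros. By \eqref{id}, all minimizers have its modulus. So, for a
small fixed $\tau_0$, only $\tau\le\tau_0$ matters, together with $\tau\ge1-\tau_0$ if
$\rho'_*=0$.

For $\tau\le\tau_0$ we have $r_1/r_2\lesssim\tau$ and $M_2\sim E_2\sim A(\om_\tau)\sim1$.
Wherever $E_1\ge E_2/2$, we have $\alpha_1\gtrsim1$, and hence $\theta_1\lesssim\tau$. There
$E_1\sim\rho^2/\tau^2$, and the right side of \eqref{der} is close to $2$. Thus $E_2/E_1$
increases from $0$ to $2$ and stays above $2$ afterwards. It equals $1$ at a single point
$\bar\tau\sim\rho$, and
\[
\Phi'\sim1-\frac{\bar\tau^2}{\tau^2},\qquad
\Phi(\tau)-\Phi(\bar\tau)\sim\frac{(\tau-\bar\tau)^2}\tau,\qquad
M_1\sim\tau\sqrt{E_1}\lesssim\rho+\tau .
\]
Substitute $v=(\tau-\bar\tau)/\sqrt\tau$, so that
$dv=\frac12(\tau+\bar\tau)\tau^{-3/2}d\tau$, and use \eqref{Kt}. This range contributes
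$\sim e^{-(\Phi(\bar\tau)-d^2)/4h}$ to \eqref{tau}. If $\rho'_*=0$, the same analysis with
the two sides exchanged shows that $\tau\ge1-\tau_0$ contributes $O(1)$.

Finally, $\rho\le\rho'$ and $\theta_1+\theta_2\le\pi_\ga$ imply that some minimum of $\Phi$
has $\theta_1\le\theta_2$, that is, $\tau\le\frac12$. So $\Phi(\bar\tau)=d^2$, and
$\K\sim1$.\qed

\section{Small-time behaviour of $p_h(g,g')$}

The following is read off from Theorem \ref{main}.

\begin{corollary}
Let $\ga>1$, and fix $g\ne g'$. As $h\to0^+$,
$p_h(g,g')\sim h^{-\frac{n+n'}2-k}e^{-d^2/4h}$, with constants depending on $g,g'$. Here:

(i) $k=\frac{n-1}2$ if $x=x'=0$;

(ii) $k=\frac14$ if $|x|=|x'|\ne0$ and $\zeta\in r^{1/(\ga+1)}\mathcal C$;

(iii) $k=0$ in all other cases.
\end{corollary}

For $\ga=1$, by contrast, $k=\frac{n-1}2$ on the whole set $\{x'=-x,\ 2r>\pi|x|^2\}$, and
$k=\frac n4$ when $x'=-x$ and $2r=\pi|x|^2$ \cite[Section 6]{CLTY}. So for $n\ge2$ the
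constants in Theorem \ref{main} (ii) cannot stay bounded as $\ga\downarrow1$.

\end{document}
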